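\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Price of Anarchy Bound\\ for Selfishly Created Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the social network creation game of Bil\`o, Friedrich, Lenzner, Lowski and Melnichenko, $n$ selfish agents form links by mutual consent, and a link costs $\sigma(k)$ if its endpoints would be at distance $k$ without it. Their main theorem bounds the Price of Anarchy in terms of the cost $\sigma(2)$ of closing a triangle and the cost $\sigma(n)$ of a bridge.

We give a short, self-contained proof of this theorem, with explicit constants. It rests on one observation: in an equilibrium, a connected subgraph with $\ell$ edges contains at most one edge of cost at least $2\sigma(\ell)$. Together with the pigeonhole principle, this replaces the block-cut tree analysis and the extremal graph theory of the original proof. The bound for 2-edge-connected networks turns out not to need convexity of $\sigma$. We also give short proofs of the accompanying lower bounds and of the characterization of the social optima.
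\end{abstract}

\section{Introduction}
Social networks are built by their members, each of whom weighs the effort of keeping a contact against the benefit of being central. Network creation games model this trade-off, and the Price of Anarchy measures how much is lost because nobody coordinates the decisions.

Bil\`o, Friedrich, Lenzner, Lowski and Melnichenko~\cite{BFLLM} introduced the \emph{social network creation game (SNCG)}, in which a friend of a friend is a cheaper contact than a stranger. For every increasing convex cost function $\sigma$ with $\sigma(0)=0$, they proved that the Price of Anarchy is in
\[
O\left(\min\{\sigma(2),n\}+\frac{\sigma(n)}{n\max\{\sigma(2),n\}}\right),
\]
and in $O(\min\{\sigma(2),n\})$ for 2-edge-connected networks~\cite[Theorem~3]{BFLLM}. These bounds concern $\sigma(2)\ge2$. For $\sigma(2)<2$ the Price of Anarchy is $1$.

\paragraph{Our Contribution}
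We give a simpler proof of this theorem. The whole argument consists of the four propositions in Section~\ref{sec:structure} and the summation in Theorem~\ref{thm:main}, and it uses no external result. It differs from the original proof in four places.
\begin{itemize}
\item \emph{Bridges.} In \cite[Proposition~3]{BFLLM}, the number of bridges is bounded by a case analysis of a block-cut tree, using bounds on the diameter of 2-connected and 2-edge-connected graphs~\cite{CS92}. We only use that four sets of more than $n/4$ nodes cannot be pairwise disjoint.
\item \emph{Long cycles.} In \cite[Proposition~5]{BFLLM}, the shortest cycle through a costly edge is controlled by a further deviation, whose gains are counted on and off the cycle. We read off a bound from the diameter.
\item \emph{Cost classes.} The original proof distinguishes whether $\sigma(3)\ge2\sigma(2)$, and invokes Mantel's theorem in one case. Classifying the edges by cost removes both the distinction and the theorem.
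\item \emph{The optimum.} The original proof appeals to the exact social optima. We only need that a connected network has at least $n-1$ edges.
\end{itemize}
Independently of the upper bound, we also shorten the characterization of the social optima (Theorem~\ref{thm:opt}) and the proof of the lower bounds (Theorem~\ref{thm:lower}). Our Theorems~1--4 are numbered like their counterparts in~\cite{BFLLM}. We do not revisit the Price of Stability or the dynamics.

\paragraph{Model and Notation}
A network is a simple undirected graph $G=(V,E)$ whose $n\ge2$ nodes are the agents. We write $d_G$ for its distance function, which is $+\infty$ between different components. An edge $uv$ is a \emph{$k$-edge} for $k=\min\{n,d_{G-uv}(u,v)\}$, and its cost is $c_G(uv)=\sigma(k)$. Thus the $2$-edges are the edges in triangles, and the $n$-edges are the bridges. The cost of agent $u$ and the \emph{social cost} are
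\[
cost(G,u)=\frac12\sum_{v:\,uv\in E}c_G(uv)+\sum_{v\in V}d_G(u,v),
\qquad cost(G)=\sum_{u\in V}cost(G,u).
\]
A network is \emph{pairwise stable}~\cite{JW96} if no agent strictly gains by deleting one of her edges, and no two non-adjacent agents both strictly gain by adding the edge between them. As in~\cite{BFLLM}, only connected networks count as equilibria. A \emph{social optimum} is a network of minimum social cost $opt_n$. The \emph{Price of Anarchy (PoA)}~\cite{KP99} is the largest ratio $cost(G)/opt_n$ over pairwise stable networks $G$ with $n$ nodes.

We abbreviate $\alpha=\sigma(2)>0$. Convexity and $\sigma(0)=0$ imply that
\begin{equation}\label{eq:convex}
\sigma(k)/k\ \text{ is non-decreasing on the integers }k\ge2,
\end{equation}
and we use convexity in no other form.\footnote{So we also cover the variant in~\cite{BFLLM} where $\sigma(0)=0$ is replaced by $\sigma(3)\ge\frac32\sigma(2)$. Indeed, $k\sigma(k+1)-(k+1)\sigma(k)$ is then non-negative at $k=2$, and it is non-decreasing in $k$ by convexity.} Monotonicity of $\sigma$ alone gives three facts that we use freely. Every edge costs at least $\alpha$. An edge on a cycle with at most $\ell+1$ edges costs at most $\sigma(\ell)$. Adding an edge increases no distance and the cost of no other edge.

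\paragraph{Related Work}
The network creation game with a uniform edge cost is due to Fabrikant et al.~\cite{Fab03}. Its bilateral version, on which the SNCG is based, was introduced by Corbo and Parkes~\cite{CP05} and studied further in~\cite{De12,FGLZ}. For the SNCG we know of no proof of the PoA bound other than the one in~\cite{BFLLM}.

We owe several ingredients to that paper. Our Proposition~\ref{prop:sep} is a common generalization of the edge additions in its Propositions~2 and~3. The diameter argument, the idea of deleting a costly edge, the counting bound~\eqref{eq:count} and the equilibrium constructions are also taken from there. Packing disjoint connected sets is a standard way to bound distances in graphs. The estimate of the detour in Proposition~\ref{prop:exp} is a variant of the known fact that deleting a non-bridge edge at most doubles the diameter, see~\cite{CG84}.

The social optimum is related to a question of Erd\H{o}s. Catlin et al.~\cite{CGHL} showed that a connected graph with every edge in a triangle has at least $\frac32(n-1)$ edges. Exploring such a graph one triangle at a time is the method of~\cite{BFLLM} and of Chakraborti et al.~\cite{CMMM}, who also determine the extremal graphs. We run a weighted version of this exploration on an arbitrary connected network.

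\section{Structure of Equilibrium Networks}\label{sec:structure}
Throughout this section, $G$ is a pairwise stable network and $D$ is its diameter. We start with the key observation that costly edges lie far apart.

\begin{proposition}\label{prop:sep}
Let $\ell\ge2$ be an integer. A connected subgraph of $G$ with at most $\ell$ edges contains at most one edge $e$ with $c_G(e)\ge2\sigma(\ell)$.
\end{proposition}
\begin{proof}
Suppose it contains two such edges $e$ and $f$. Then there is a path with at most $\ell$ edges that starts at a node $u$ with $e$ and ends at a node $v$ with $f$. The nodes $u$ and $v$ are not adjacent, since otherwise $c_G(e)\le\sigma(\ell)$.

In $G+uv$, the edges $e$ and $uv$ lie on a cycle with at most $\ell+1$ edges. For the two together, $u$ therefore pays at most $\sigma(\ell)\le\frac12c_G(e)$, and the latter is what she paid for $e$ alone. She also gets closer to $v$, so she strictly gains. By symmetry so does $v$, a contradiction.
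\end{proof}

\noindent The number of bridges is now bounded by the pigeonhole principle.

\begin{proposition}\label{prop:bridges}
$G$ has at most three bridges.
\end{proposition}
\begin{proof}
Suppose it has four, so that $r=\lfloor n/4\rfloor\ge1$. As $G$ is connected, each of the four bridges extends to a subtree of $G$ with $r$ edges. These trees have $r+1>n/4$ nodes each, so two of them meet. Their union is connected, has at most $2r$ edges, and contains two bridges. By~\eqref{eq:convex}, a bridge costs $\sigma(n)\ge\sigma(4r)\ge2\sigma(2r)$. This contradicts Proposition~\ref{prop:sep}.
\end{proof}

\noindent Next we bound the diameter, by the argument of \cite[Proposition~4]{BFLLM}.

\begin{proposition}\label{prop:diam}
We have $D\le\alpha+1$. If $\alpha<2$, then $G$ is a clique.
\end{proposition}
\begin{proof}
Both claims follow once we show that $t=\lfloor D/2\rfloor$ is at most $\alpha/2$. Assume $t\ge1$ and take a shortest path $v_{-t},\dots,v_t$. Adding $v_{-1}v_1$ brings $v_{-1}$ closer to $v_1,\dots,v_t$, and $v_1$ closer to $v_{-1},\dots,v_{-t}$. Each of the two agents saves at least $t$ in distance and pays at most $\alpha/2$ more for edges. By stability, $t\le\alpha/2$.
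\end{proof}

\noindent Call an edge \emph{expensive} if it costs at least $2\alpha$, and \emph{cheap} otherwise. It remains to control the expensive edges that are not bridges.

\begin{proposition}\label{prop:exp}
The expensive edges of $G$ form a matching. Each of them is a bridge or costs at most $4D(n-1)$.
\end{proposition}
\begin{proof}
The first claim is Proposition~\ref{prop:sep} with $\ell=2$. Now let $uv$ be an expensive $k$-edge with $k<n$, and let $z$ be a middle node of a shortest $u$--$v$ path in $G-uv$. A shortest path in $G$ from $z$ to the nearer of $u$ and $v$ avoids the edge $uv$, so it has at least $\lfloor k/2\rfloor$ edges. Hence $k-1\le2D$.

Let $u$ delete $uv$. Every other edge at $u$ is cheap, and hence a $j$-edge with $j<k$. Its shortest cycle is too short to contain $uv$, so its cost does not change. Thus $u$ saves $\frac12c_G(uv)$, while each of her $n-1$ distances grows by at most $k-1\le 2D$. By stability, $\frac12c_G(uv)\le2D(n-1)$.
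\end{proof}

\section{Social Optima and Existence of Equilibria}\label{sec:opt}
This section is not needed for the upper bound on the PoA, and the reader may go directly to Theorem~\ref{thm:main}.

Let $\mathbf K_n$ be the clique on $n$ nodes. For $n\ge3$, the \emph{fan} $\mathbf F_n$ has a center adjacent to all other nodes. These induce a perfect matching if $n$ is odd, and a three-node path together with a perfect matching of the rest if $n$ is even. So $\mathbf F_n$ has $m^*=\lceil\frac32(n-1)\rceil$ edges, all of them $2$-edges. A \emph{block} of a network is a maximal connected subgraph without a cut node of its own.

\begin{theorem}\label{thm:opt}
Let $n\ge3$. The only social optimum is $\mathbf K_n$ if $\alpha<2$, and $\mathbf F_n$ if $\alpha>2$. For $\alpha=2$, the social optima are the networks of diameter at most $2$ with only $2$-edges.
\end{theorem}
\begin{proof}
Let $G$ be connected with $m$ edges. Give each edge $e$ the weight $c_G(e)/\alpha$, and let $W$ be the total weight. A $2$-edge has weight $1$, and by~\eqref{eq:convex} every other edge has weight at least $\frac32$. So $W\ge m$. As non-adjacent nodes are at distance at least $2$,
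\begin{equation}\label{eq:count}
cost(G)\ \ge\ 2n(n-1)+\alpha W-2m,
\end{equation}
with equality exactly if the diameter is at most $2$. For $\alpha\le2$, the claims follow from $\alpha W-2m=(\alpha-2)m+\alpha(W-m)$. For $\alpha>2$ we write $\alpha W-2m=(\alpha-2)W+2(W-m)$. It then suffices to show that $W\ge m^*$, and that only the fan has $W=m=m^*$ and diameter at most $2$.

Explore $G$ from any node. While unexplored nodes remain, pick an edge $uv$ with $u$ explored and $v$ unexplored, and take one of the following steps.
\begin{enumerate}
\item[(a)] If $uv$ is in no triangle, explore $v$ and mark $uv$.
\item[(b)] If $uv$ is in a triangle $uvw$ with $w$ unexplored, explore $v$ and $w$ and mark all three edges.
\item[(c)] If $uv$ is in a triangle $uvw$ with $w$ explored, explore $v$ and mark $uv$ and $wv$.
\end{enumerate}
No edge is marked twice, and each step marks weight at least $\frac32$ per new node. So the surplus $W-\frac32(n-1)$ is non-negative, which gives $W\ge m^*$ for odd $n$. Each step (c) contributes $\frac12$ to the surplus, and each unmarked edge at least $1$. If neither occurs, $G$ is built by attaching edges and triangles at single nodes. For even $n$ this involves a step (a), whose edge is then a bridge of weight $\sigma(n)/\alpha\ge2$ and contributes at least $\frac12$. Hence $W\ge m^*$ for even $n$ as well.

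Now let $W=m=m^*$ and let the diameter be at most $2$. There is no step (a). As the surplus is at most $\frac12$, all edges are marked and there is at most one step (c). So every block of $G$ is a triangle or two triangles sharing an edge. Some node is adjacent to all others: this is clear for a single block, and otherwise it holds for any cut node, because of the diameter. The $\lceil\frac{n-1}2\rceil$ edges that avoid this node cover the other $n-1$ nodes, since every edge is in a triangle. Thus $G$ is the fan.
\end{proof}

\noindent In all equilibria that we construct for $\alpha\ge2$, deletions are ruled out for the same reason.

\begin{lemma}\label{lem:delete}
If $n\ge4$ and every block of a connected network is a triangle or a single edge, then no agent gains by deleting an edge.
\end{lemma}
\begin{proof}
Deleting a bridge leads to infinite cost. An agent who deletes an edge of a triangle saves $\alpha/2$, but her other edge in that triangle becomes a bridge. By~\eqref{eq:convex}, this costs her an additional $\frac12(\sigma(n)-\alpha)\ge\alpha/2$.
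\end{proof}

\noindent Let $\mathbf F'_n$ be $\mathbf F_n$ for odd $n$, and $\mathbf F_{n-1}$ with a leaf attached to the center for even $n$.

\begin{theorem}\label{thm:exist}
If $\alpha<2$, then $\mathbf K_n$ is the only pairwise stable network. If $\alpha\ge2$ and $n\ge4$, then $\mathbf F'_n$ is pairwise stable.
\end{theorem}
\begin{proof}
For $\alpha<2$, a deletion in $\mathbf K_n$ saves at most $\alpha/2<1$ and increases a distance. Uniqueness is Proposition~\ref{prop:diam}. For $\alpha\ge2$, Lemma~\ref{lem:delete} applies to $\mathbf F'_n$. Of any two non-adjacent agents, one has only $2$-edges. She would pay $\alpha/2\ge1$ for the new edge and save only $1$ in distance.
\end{proof}

\section{Price of Anarchy}
We now prove the main theorem by adding up the bounds of Section~\ref{sec:structure}.

\begin{theorem}\label{thm:main}
If $\alpha=\sigma(2)<2$, the PoA of the SNCG is $1$. If $\alpha\ge2$, every pairwise stable network $G$ satisfies
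\[
\frac{cost(G)}{opt_n}\ \le\ 4\min\{\alpha,n\}+3+\frac{b\,\sigma(n)}{(n-1)(n+\alpha)},
\]
where $b\le3$ is its number of bridges. Hence the PoA is in $O\big(\min\{\sigma(2),n\}+\frac{\sigma(n)}{n\max\{\sigma(2),n\}}\big)$, and in $O(\min\{\sigma(2),n\})$ for 2-edge-connected networks.
\end{theorem}
\begin{proof}
Let $\alpha<2$. In any network, a pair of nodes contributes at least $\alpha+2$ to the social cost if it is an edge, and at least $4>\alpha+2$ otherwise. So the clique is optimal, and by Proposition~\ref{prop:diam} no other network is pairwise stable.

Let $\alpha\ge2$. We have $b\le3$ by Proposition~\ref{prop:bridges}. Propositions~\ref{prop:exp} and~\ref{prop:diam} give
\begin{align*}
cost(G)&\le\underbrace{D\,n(n-1)}_{\text{distances}}
+\underbrace{\tbinom n2\cdot2\alpha}_{\text{cheap edges}}
+\underbrace{\tfrac n2\cdot4D(n-1)}_{\text{expensive non-bridges}}
+\underbrace{b\,\sigma(n)}_{\text{bridges}}\\
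&=(3D+\alpha)\,n(n-1)+b\,\sigma(n)\\
&\le(4\alpha+3)\,n(n-1)+b\,\sigma(n).
\end{align*}
A connected network has at least $n-1$ edges, and distinct nodes are at distance at least $1$. Therefore $opt_n\ge(n-1)(n+\alpha)$. Dividing, and using $\frac{\alpha n}{n+\alpha}\le\min\{\alpha,n\}$, yields the claim.
\end{proof}

\noindent In this proof, convexity enters only through Proposition~\ref{prop:bridges}. So the bound for 2-edge-connected networks holds for every non-decreasing $\sigma$ with $\sigma(2)>0$.

We turn to the lower bounds. The following criterion replaces the distance computations in \cite[Lemma~1]{BFLLM}.

\begin{lemma}\label{lem:cactus}
Let $G$ be a connected network with $n\ge4$ nodes whose blocks are triangles. If $G$ has a node $x$ such that each component of $G-x$ has at most $\alpha/4$ nodes, then $G$ is pairwise stable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:delete}, we only need to consider adding an edge $uv$, say with $d_G(u,x)\le d_G(v,x)$ and $d_G(u,v)=k\ge2$. The edges of $u$ already have the minimum cost, so her payment grows by $\frac12\sigma(k)\ge k\alpha/4$. Let $C$ be the component of $G-x$ that contains $v$. In $G$, every path from $v$ to a node outside $C$ visits $x$, and $u$ is at least as close to $x$ as $v$ is. So $u$ gets closer only to nodes of $C$, and to each by at most $k-1$. She saves less than $k\alpha/4$ and refuses the edge.
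\end{proof}

\noindent We apply it to the networks of~\cite{BFLLM}. These have an odd number $n>\alpha/2$ of nodes, so the range below includes the one treated there.

\begin{theorem}\label{thm:lower}
Let $\alpha\ge2$ and $n\ge4$. For even $n$, the PoA is in $\Omega\big(\frac{\sigma(n)}{n\max\{\alpha,n\}}\big)$. For odd $n\ge\alpha/2$, the PoA of 2-edge-connected networks is in $\Omega(\min\{\alpha,n\})$.
\end{theorem}
\begin{proof}
We have $opt_n\le cost(\mathbf F_n)\le2(n-1)(n+\alpha)$. For even $n$, the pairwise stable network $\mathbf F'_n$ has a bridge of cost $\sigma(n)$, which proves the first claim.

Let $n\ge\alpha/2$ be odd, so that $opt_n\le6n(n-1)$. If $\alpha<8$, it suffices that $\mathbf F_n$ is pairwise stable and has ratio at least $1$. Otherwise let $t=\lfloor\alpha/8\rfloor\ge\alpha/16$. Since $4t\le n$ and $n$ is odd, $q=\lfloor\frac{n-1}{2t}\rfloor\ge2$. Attach $q$ paths with $t$ edges to a node $x$, and one shorter path if necessary, so that there are $\frac{n-1}2$ edges in total. Complete each edge to a triangle with a new node. The resulting network $G$ has $n$ nodes, is 2-edge-connected, and is pairwise stable by Lemma~\ref{lem:cactus}.

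In each of the $q$ full-length branches, the distances from $x$ sum to $t(t+1)$. Every agent reaches at least $q-1\ge\frac{q+1}3\ge\frac{n-1}{6t}$ of these branches only through $x$. Hence $cost(G)\ge n(n-1)t/6$, and $cost(G)/opt_n\ge t/36\ge\alpha/576$.
\end{proof}

\section{Conclusion}
The PoA bound of Bil\`o et al.\ follows from three deviations: joining the ends of a short path with two costly edges, closing a triangle in the middle of a long shortest path, and deleting an expensive edge. No decomposition of the network is needed, and convexity serves only to count the bridges. The lower bound for 2-edge-connected networks, here as in~\cite{BFLLM}, requires $\sigma(2)=O(n)$. It would be interesting to determine the exact order of the PoA when triangles are much more expensive than that.

\end{document}
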